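# Summing the infra-red perturbation theory of the Kondo model: line shape and resistivity

Claude

*Autonomous unpublished manuscript*

We show how the perturbation theory around the strong coupling fixed point of the spin 1/2 Kondo model can be summed. At zero temperature, the electron self-energy is obtained at every frequency as a uniformly convergent sum over spinon states. The first term is Frota's empirical line shape, which is thereby derived, with explicit error bounds. The infra-red series has radius of convergence exactly $T_B$, and we find its large order behaviour. At finite temperature we obtain a convergent series, valid through the whole crossover, whose terms are finite combinations of transfer matrix eigenvalues. We also correct the published $T^4$ and $T^6$ terms of the resistivity.

## 1. Introduction

The thermodynamics of the Kondo model has been known exactly for over forty years [1], but the scattering of a single electron has not. For dilute impurities in the scaling limit, at zero field and with particle-hole symmetry, write the retarded self-energy as $\Sigma^R=-\frac{in_i}{\pi\nu}\,t(\omega,T)$. Then ${\rm Re}\,t$ is the Kondo resonance, and the resistivity is given by

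$$\frac{\rho(0)}{\rho(T)}=\int d\omega\,\frac{-n_F'(\omega)}{{\rm Re}\,t(\omega,T)},\tag{1.1}$$

with $n_F$ the Fermi function. We fix the Kondo scale by $t(\omega,0)=1+i\omega/2T_B+\dots$

Fermi liquid theory gives $t$ to order $T_B^{-2}$ [2]. Lesage and Saleur [3,4] determined the whole hamiltonian near the infra-red (IR) fixed point, and pushed the expansion of $\rho$ to order $T^6$. To our knowledge this is still the furthest exact result on the strong coupling side. Later work has extended the second order to other models [5], while the crossover is known numerically [6]. At $T=0$ the numerical data are fitted remarkably well by Frota's function [7],

$$t_F(\omega)=(1-i\omega/T_B)^{-1/2}.\tag{1.2}$$

Jacob [8] fixed its width by matching to the Fermi liquid. It cannot be exact, since the true tails are logarithmic [9], and we know of no derivation that controls its error.

In this paper we sum the IR expansion. In the second section, we express $t$ as a matrix element of the operator that represents the impurity.

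In the third section, we evaluate this matrix element at $T=0$, with the result

$$t(\omega,0)=\sum_{n=1,3,5,\dots}\int d\mu_n(y)\int_0^1\frac{dx}{\pi\sqrt{x(1-x)}}\;\frac12\left[1+\prod_{j=1}^n\frac{T_B+i\omega xy_j}{T_B-i\omega xy_j}\right].\tag{1.3}$$

Here the $\mu_n$ are explicit positive measures on $\{y_j>0,\ \sum y_j=1\}$, whose masses add up to one. The first term is $Z\,t_F$, with $Z=0.92186\dots$ We deduce that the IR series converges for $|\omega|<T_B$, and is limited by an inverse square root singularity at $\omega=-iT_B$.

In the fourth section, we show that for all real $\omega$

$$|t(\omega,0)-t_F(\omega)|\le\min\left\{0.079,\ 8\times10^{-4}\,|\omega/T_B|^3\right\},\tag{1.4}$$

and that the half width of the resonance lies between $2.50\,T_B$ and $2.59\,T_B$.

In the fifth section, we give a convergent series for $t$ at any $T>0$. Its low temperature expansion yields, with $\vartheta=\pi T/T_B$,

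$$\frac{\rho(T)}{\rho(0)}=1-\frac{\vartheta^2}{4}+\left(\frac{13}{240}+\frac{9\sqrt3}{20\pi}\right)\vartheta^4+\left(\frac{47}{10080}-\frac{3\sqrt3}{8\pi}-\frac{81}{56\pi^2}-\frac{2125\sqrt5}{1008\pi^2}\right)\vartheta^6+O(\vartheta^8).\tag{1.5}$$

The last two coefficients are $0.302$ and $-0.826$, where [3,4] have $0.102$ and $-0.051$. Two appendices contain the form factors and some Virasoro algebra.

We take as given the massless scattering description of the impurity and the form factor bootstrap, as is usual in this subject. Two published conjectures also enter, each in one place. The numerical value of $Z$, and so the number $0.079$, comes from a normalization proposed in [10] and tested in [11]. Section 5.2 uses the spectrum proposed in [12].

Massless form factors were applied to impurity correlators in [13], and an approximate one-spinon description of the resonance was used in [14]. The convolution of one soliton with a free boson, with the same weight $Z$, occurs in one dimensional Mott insulators [15].

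## 2. The self-energy as a matrix element

### 2.1 The impurity operator

We unfold the problem and take euclidean time to run perpendicular to the impurity line. The spin sector is then a chiral $SU(2)$ level one theory on a circle of circumference $1/T$. The impurity is an operator $\mathbf T$ on this sector, the transfer matrix of [16], and commutes with $L_0$ and with the total spin. On states of half-integer spin we set

$${\cal R}=-\mathbf T/\langle0|\mathbf T|0\rangle,$$

so that ${\cal R}=1$ at the IR fixed point and ${\cal R}=-1$ at the free one.

We need two facts, both found in section 3.1 of [3]. At $T=0$, $\cal R$ is diagonal on states of massless spinons (solitons) with energies $p_j=e^{\beta_j}$:

$${\cal R}\,|p_1,\dots,p_n\rangle=\prod_j\frac{T_B-p_j}{T_B+p_j}\,|p_1,\dots,p_n\rangle.\tag{2.1}$$

At small $T$ it has the asymptotic expansion

$${\cal R}\simeq\exp\Big[-\sum_{n\ \rm odd}a_n\vartheta^nK_n\Big],\qquad a_n=\frac2{n\lambda_n},\qquad K_n=2^n\big(I_n-\langle0|I_n|0\rangle\big).\tag{2.2}$$

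The $I_n=L_0^{(n+1)/2}+\dots$ are the local integrals of motion at $c=1$. The constants $\lambda_n$ are defined by $(\pi T)^nK_n\to\lambda_n\sum_jp_j^n$ as $T\to0$.

### 2.2 The couplings at the isotropic point

For anisotropy $g$, put $n=2k+1$ and $b=g/2(1-g)$. Equation (3.9) of [3] reads

$$\lambda_n=\Big(\frac\pi g\Big)^k(k+1)!\;\frac{\Gamma(nb)}{\Gamma(nb+n/2)}\left[\frac{\Gamma(b+1/2)}{\Gamma(b)}\right]^n.$$

As $g\to1$, the last two factors behave as $(nb)^{-n/2}$ and $b^{n/2}$. Therefore

$$\lambda_{2k+1}=\frac{\pi^k(k+1)!}{(2k+1)^{k+1/2}},\qquad a_1=2,\quad a_3=\frac{\sqrt3}\pi,\quad a_5=\frac{5\sqrt5}{3\pi^2}.\tag{2.3}$$

The factor $(2k+1)^{k+1/2}$ is missing from the isotropic couplings in eq. (4.17) of [3] and eq. (12) of [4].

The magnetization confirms (2.3). In a field $H\gg T$, the vacuum value of $I_n$ is $(iH/4\pi T)^{n+1}$. The impurity free energy is then $\frac{T_B}{2\pi}\sum a_n(iH/2T_B)^{n+1}$, so that

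$$M_{\rm imp}=\frac1{2\sqrt\pi}\sum_{k\ge0}\frac{(-1)^k(k+\frac12)^{k-1/2}}{k!}\left(\frac H{\sqrt{2\pi}\,T_B}\right)^{2k+1}.$$

This is the Bethe ansatz result of [1], with $T_B=2T_0$.

### 2.3 The electron

The amplitude for an electron to cross the impurity elastically is $1-2t$. For two points on opposite sides of the impurity, a distance $r$ apart, this means that

$$\langle0|\psi(r)\,{\cal R}\,\psi^\dagger(0)|0\rangle=2\pi T\sum_{m\ge0}e^{-\omega_mr}\,[2t(i\omega_m)-1],\qquad\omega_m=(2m+1)\pi T.\tag{2.4}$$

The electron factorizes as $\psi=V_cV$, where the charge field $V_c$ and the spin field $V$ both have dimension $1/4$. The operator $\cal R$ acts on $V$ alone, so everything reduces to the spinon content of $V^\dagger|0\rangle$.

## 3. The exact self-energy at zero temperature

### 3.1 The spinon content of the electron

Massless form factor expansions are often IR divergent, and [4] cites a divergence as an obstacle in the present problem. For the field $V$ there is none.

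To see this, give the spinons a mass $M$, which turns the spin sector into that of the $SU(2)$ Thirring model. The correlator of $V$ becomes $r^{-1/2}F(Mr)$. Its short distance limit carries no logarithmic factor, and $F(0)=1$ ([11], eq. (3.31)).

The form factors $f_n$ of $V$, with $n$ odd, are recalled in appendix A. The dimension of $V$ equals its Lorentz spin. Hence the $f_n$, written in terms of the light-cone momenta $p_j$, are independent of $M$ and homogeneous of degree $1/4$. The spectral sum is

$$r^{-1/2}F(Mr)=\sum_n\frac1{n!}\int\prod_j\frac{d\beta_j}{2\pi}\,\|f_n\|^2\exp\Big[-r\sum_j\Big(p_j+\frac{M^2}{4p_j}\Big)\Big],\tag{3.1}$$

where $\|f_n\|^2$ is summed over spins. Set $p_j=py_j$ with $\sum y_j=1$, and use homogeneity to define $\mu_n$ by

$$\frac1{n!}\|f_n\|^2\prod_j\frac{d\beta_j}{2\pi}=\frac{dp}{\sqrt{\pi p}}\,d\mu_n(y).\tag{3.2}$$

Every integrand in (3.1) is positive, and increases as $M$ decreases to zero. Monotone convergence gives

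$$\sum_n\int d\mu_n=F(0)=1.\tag{3.3}$$

Each massless term is thus finite, and together they form a probability distribution. We denote averages over it by $\langle\!\langle\cdots\rangle\!\rangle$.

Let $Z$ be the probability of finding a single spinon. All the $f_n$ are proportional to $\sqrt Z$, so (3.3) determines $Z$ and shows that $Z>0$. The normalization of [10] gives the closed form

$$Z=2^{-5/6}e^{-1/4}A_G^3=0.92186\dots,\tag{3.4}$$

with $A_G$ Glaisher's constant.

### 3.2 The self-energy at all frequencies

At $T=0$ the charge correlator is $r^{-1/2}=\int_0^\infty dp'\,e^{-p'r}/\sqrt{\pi p'}$. With (2.1) and (3.2), equation (2.4) becomes

$$\int_0^\infty dE\,e^{-Er}[2t(iE)-1]=\int_0^\infty\frac{dp\,dp'}{\pi\sqrt{pp'}}\,e^{-(p+p')r}\Big\langle\!\!\Big\langle\prod_j\frac{T_B-py_j}{T_B+py_j}\Big\rangle\!\!\Big\rangle.$$

Putting $p=xE$ and $p'=(1-x)E$ establishes (1.3) for $\omega=iE$.

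To continue it, let $s=i\omega/T_B$ lie outside $[1,\infty)$, and let $d=\min_{0\le x\le1}|1-sx|$. Each factor of the product in (1.3) has modulus at most $1+2|s|y_j/d$. Since $\sum y_j=1$, the product is bounded by $e^{2|s|/d}$, *whatever the number of spinons*. By (3.3), the sum converges uniformly on compact sets. Thus (1.3) holds, and $t$ is analytic, in the whole $\omega$ plane cut along $(-i\infty,-iT_B]$.

For ${\rm Im}\,\omega\ge0$ the product has modulus at most one. The error made by truncating (1.3) is then at most the omitted probability, uniformly in $\omega$. Each term also has a non-negative real part, so the truncations increase towards the exact resonance.

The one-spinon term is

$$Z\int_0^1\frac{dx}{\pi\sqrt{x(1-x)}}\,\frac1{1-sx}=Z\,t_F(\omega).\tag{3.5}$$

This explains Frota's square root. A spinon scatters with a Lorentzian amplitude, and the free charge mode leaves it a random fraction $x$ of the energy of the electron.

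### 3.3 The IR series at large order

Define polynomials $P_k$, the one-row Schur $P$ functions, by

$$\frac12\Big[1+\prod_j\frac{1+vy_j}{1-vy_j}\Big]=\sum_{k\ge0}P_k(y)\,v^k.$$

The moments of $x$ in (1.3) are $c_k=\binom{2k}k4^{-k}$, which are also the Taylor coefficients of $t_F$. The IR series is therefore

$$t(\omega,0)=\sum_{k\ge0}r_k\,c_k\,s^k,\qquad r_k=\langle\!\langle P_k\rangle\!\rangle.\tag{3.6}$$

For $k\ge1$, a monomial of degree $k$ in $\ell$ distinct variables occurs in $P_k$ with coefficient $2^{\ell-1}$. A monomial of degree $k+1$ then occurs in $P_1P_k$ with coefficient $1$ if $\ell=1$, and at least $\ell\,2^{\ell-2}\ge2^{\ell-1}$ if $\ell\ge2$. Since $P_1=\sum y_j=1$, we get $0\le P_{k+1}\le P_k$. Also $P_2=P_1^2=1$.

For one spinon, $P_k=1$ for all $k$. For several spinons, the generating function is analytic in a disc of radius $1/\max y_j>1$, so $P_k\to0$. By dominated convergence,

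$$1=r_0=r_1=r_2\ge r_3\ge r_4\ge\cdots,\qquad\lim_{k\to\infty}r_k=Z.\tag{3.7}$$

Every order of the IR expansion therefore lies between $Z$ times and once the corresponding order of Frota's function. The coefficients behave as $Z/\sqrt{\pi k}$, and the radius of convergence is exactly $T_B$. Moreover

$$\lim_{s\uparrow1}\sqrt{1-s}\;t=Z.\tag{3.8}$$

The first $r_k$ involve the moments $m_n=\langle\!\langle\sum_jy_j^n\rangle\!\rangle$. These are matrix elements of local integrals of motion, and need no form factors. Appendix B gives

$$m_3=\frac{9\sqrt3}{5\pi}=0.99239\dots,\qquad m_5=\frac{275\sqrt5}{63\pi^2}=0.98895\dots\tag{3.9}$$

Hence $r_3=(2+m_3)/3\approx0.9975$, $r_4=(1+2m_3)/3\approx0.9949$ and $r_5=(2+10m_3+3m_5)/15\approx0.9927$.

This is a sharp test of the construction. Positivity requires $1\ge m_3\ge m_5\ge Z$, and (3.9) is computed independently of (3.4). The uncorrected couplings would give $m_3=3/5\pi\approx0.19$, and fail the test.

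## 4. An application: the shape of the Kondo resonance

Take $\Omega=\omega/T_B>0$; negative frequencies follow by complex conjugation. Set $v=\Omega x$, and

$$\delta=\sum_j\arctan(vy_j),\qquad\delta_0=\arctan v.$$

Then $t$ and $t_F$ are the averages over $x$ and $y$ of $\frac12(1+e^{2i\delta})$ and $\frac12(1+e^{2i\delta_0})$. So $|t-t_F|$ is at most the average of $|\sin(\delta-\delta_0)|$. This quantity vanishes on one-spinon states, which gives

$$|t-t_F|\le1-Z.\tag{4.1}$$

Near the peak we can do much better, without using $Z$. Let $h(v)=v-\arctan v$. The function

$$\frac{h(v)}{v^3}=\int_0^1\frac{\tau^2\,d\tau}{1+v^2\tau^2}$$

is decreasing, so $h(vy_j)\ge y_j^3h(v)$. Together with the concavity of $\arctan$, this yields

$$0\le\delta-\delta_0=h(v)-\sum_jh(vy_j)\le h(v)\Big(1-\sum_jy_j^3\Big).$$

The average over $y$ is known from (3.9). For the average over $x$, we use that the mean of $\ln(1+i\Omega x)$ is $2\ln\frac{1+\sqrt{1+i\Omega}}2$. We obtain

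$$|t-t_F|\le\Big(1-\frac{9\sqrt3}{5\pi}\Big)\Big[\frac\Omega2-2\arg\big(1+\sqrt{1+i\Omega}\,\big)\Big].\tag{4.2}$$

The square bracket increases with $\Omega$, and is at most $5\Omega^3/48$ because $h(v)\le v^3/3$. With (4.1), this proves (1.4).

For $\Omega\le2.59$, the right hand side of (4.2) is below $0.0042$. On the other hand, ${\rm Re}\,t_F$ is decreasing, and equals $0.5046$ at $\Omega=2.50$ and $0.4949$ at $\Omega=2.59$. The frequency $\Gamma$ at which the exact resonance first falls to one half therefore satisfies

$$2.50\,T_B<\Gamma<2.59\,T_B.\tag{4.3}$$

In terms of Wilson's Kondo temperature, $T_B=1.550\,T_K$ [4], and $3.87<\Gamma/T_K<4.02$. This justifies the value $3.92$ that was obtained in [8] by assuming Frota's form. The numerical estimate $3.7$ of [17] lies a few per cent below the window.

## 5. Another application: the resistivity

### 5.1 A convergent series at any temperature

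On the circle, the level $N$ component of $V^\dagger|0\rangle$ is $L_{-1}^N|\frac14\rangle/N!$, where $|\frac14\rangle$ is the primary state. Its squared norm is $c_N$, and the same holds for $V_c$. Write $\langle\cdots\rangle_N$ for expectation values in this state, and ${\cal R}_N=\langle{\cal R}\rangle_N$. Then (2.4) is a finite sum at each Matsubara frequency:

$$2t(i\omega_m)-1=\sum_{N=0}^mc_N\,c_{m-N}\,{\cal R}_N.\tag{5.1}$$

Multiplying $\sum_Nc_N\binom Nnv^N=c_nv^n(1-v)^{-n-1/2}$ by $(1-v)^{-1/2}$ gives

$$\sum_Nc_N\,c_{m-N}\binom Nn=c_n\binom mn.\tag{5.2}$$

The convolution (5.1) thus multiplies the $n$-th finite difference at the origin by $c_n$. Introduce $z=-\frac12-\frac{i\omega}{2\pi T}$, which equals $m$ at $\omega=i\omega_m$. Newton's interpolation series for $t$ is

$$t(\omega,T)=\frac12+\frac12\sum_{n\ge0}c_n\binom zn\sum_{N=0}^n(-1)^{n-N}\binom nN{\cal R}_N.\tag{5.3}$$

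We must check that it converges to the retarded function. By causality and unitarity, $S(z)=2t-1$ is analytic and bounded by one for ${\rm Re}\,z>-\frac12$. The classical formula for the remainder after $n\ge1$ terms gives, up to a sign,

$$\frac1{2\pi i}\int_{{\rm Re}\,\xi=-1/2}\frac{\binom zn}{\binom\xi n}\,\frac{S(\xi)-S(z)}{\xi-z}\,d\xi.$$

On this line, $|\binom\xi n|\ge c_n\sqrt{1+4({\rm Im}\,\xi)^2}$. If ${\rm Im}\,\omega>0$, then $\binom zn/c_n\to0$, and the remainder vanishes.

If $\omega$ is real, $\binom zn/c_n$ stays bounded, and the ratio of binomials approaches $n^{\xi-z}\Gamma(-\xi)/\Gamma(-z)$. Dominated convergence and the Riemann–Lebesgue lemma then give the same conclusion, provided $t$ is Hölder continuous at $\omega$.

So (5.3) holds for every $T>0$, throughout the upper half plane and at all such real frequencies. With (1.1), it determines $\rho(T)$.

### 5.2 The terms of the series

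Each ${\cal R}_N$ is a finite combination of eigenvalues of $\mathbf T$. We can make it explicit if we accept the ODE/IM solution proposed in [12], including the completeness of its Bethe vectors. In that solution, the spin $1/2$ eigenstates of level $N$ are labelled by the solutions $(u_a,v_a)_{a=1}^N$ of

$$\sum_{b\ne a}\frac1{u_a-u_b}-\sum_b\frac1{u_a-v_b}=\frac1{2u_a},\qquad\sum_{b\ne a}\frac1{v_a-v_b}-\sum_b\frac1{v_a-u_b}=1.$$

The eigenvector is the sum, over all orderings $\tau_1,\dots,\tau_{2N}$ of the roots, of

$$\frac{F_{\tau_1}\cdots F_{\tau_{2N}}\,|\tfrac14\rangle}{(\tau_1-\tau_2)\cdots(\tau_{2N-1}-\tau_{2N})\,\tau_{2N}},\qquad F_u=J_0^-,\quad F_v=J_{-1}^+,$$

where the $J_n^\pm$ are modes of the spin current. The eigenvalue is a Stokes multiplier of

$$\chi''=\Big(\kappa^2xe^{2x}+\frac{Y''}Y\Big)\chi,\qquad Y=x^{-1/2}\prod_a\frac{x-u_a}{x-v_a}.\tag{5.4}$$

Namely, let $\chi_\kappa\sim(\kappa^2xe^{2x})^{-1/4}\exp(-\kappa\int_0^x\sqrt{x'}e^{x'}dx')$ as $x\to+\infty$. Define $\Lambda$ by $\chi_{e^{i\pi}\kappa}+\chi_{e^{-i\pi}\kappa}=\Lambda\chi_\kappa$. The vacuum corresponds to $Y=1$. Then

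$${\cal R}_N=-\sum_{\rm solutions}W\,\frac{\Lambda(\kappa)}{\Lambda_{\rm vac}(\kappa)},\tag{5.5}$$

where $W$ is the squared overlap of the eigenvector with $L_{-1}^N|\frac14\rangle$, both normalized. The weights do not depend on $T$. For $N\le2$ there is a single term; for instance $u=-\frac12$ and $v=-\frac32$ at $N=1$.

To fix $\kappa$, take $N=0$. The first WKB correction gives $-\Lambda/\Lambda_{\rm vac}=1-\frac34\Gamma(-\frac32)/\kappa+\dots$, while (2.2) gives $1-\vartheta+\dots$ Hence $\kappa=\sqrt\pi/\vartheta$.

### 5.3 Low temperatures

The low temperature expansion needs only (2.2). Put $X=4N+1$, so that $a_1K_1=X$. Appendix B shows that each order of ${\cal R}_N$ is a polynomial in $X$, and that

$$\langle K_3\rangle_N=\frac{3X(X^2-1)}{20},\qquad\langle K_5\rangle_N=\frac{X(11X^4-20X^2+79)}{336},$$

$$\langle K_3^2\rangle_N=\langle K_3\rangle_N^2+\frac{(X^2-1)(X^2-25)(X^2-81)}{15400}.\tag{5.6}$$

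The series (5.3) then terminates at each order. It reduces to the substitution $\binom Nn\to c_n\binom zn$, which we denote by square brackets. This rule replaces the contour integrals of [3] at all orders.

Odd powers of $X$ give imaginary terms. With $w=\omega/\pi T$, the even ones give

$$[X^2]=-\frac{3w^2+1}2,\qquad[X^4]=\frac{35w^4+38w^2+11}8,\qquad[X^6]=-\frac{231w^6+595w^4+553w^2+173}{16}.$$

Expanding (2.2), we find ${\rm Re}\,t=1-A\vartheta^2+B\vartheta^4-C\vartheta^6+\dots$, where

$$A=\frac{3w^2+1}8,\qquad B=\frac{35w^4+38w^2+11}{384}+\frac{3a_3}{64}(7w^4+10w^2+3),$$

$$C=-\Big[\frac{X^6}{1440}+\frac{a_3}{12}X^3\langle K_3\rangle_N+\frac{a_5}2X\langle K_5\rangle_N+\frac{a_3^2}4\langle K_3^2\rangle_N\Big].\tag{5.7}$$

Let a bar denote the average with weight $-n_F'$. The averages of $w^2,w^4,w^6$ are $\frac13,\frac7{15},\frac{31}{21}$, and those of $[X^2],[X^4],[X^6]$ are $-1,5,-61$. Thus

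$$\overline A=\tfrac14,\qquad\overline{A^2}=\tfrac9{80},\qquad\overline{A^3}=\tfrac{247}{2240},\qquad\overline B=\tfrac5{48}+\tfrac9{20}a_3,$$

$$\overline{AB}=\tfrac{27}{320}+\tfrac{27}{80}a_3,\qquad\overline C=\tfrac{61}{1440}+\tfrac{33}{40}a_3+\tfrac{27}{56}a_3^2+\tfrac{425}{336}a_5.$$

By (1.1), $\rho(0)/\rho(T)=1+\overline A\vartheta^2+(\overline{A^2}-\overline B)\vartheta^4+(\overline{A^3}-2\overline{AB}+\overline C)\vartheta^6+\dots$ Inverting,

$$\frac{\rho(T)}{\rho(0)}=1-\frac{\vartheta^2}4+\Big(\frac{13}{240}+\frac{9a_3}{20}\Big)\vartheta^4+\Big(\frac{47}{10080}-\frac{3a_3}8-\frac{27a_3^2}{56}-\frac{425a_5}{336}\Big)\vartheta^6+\dots\tag{5.8}$$

With the couplings (2.3), this is (1.5).

As a check, insert instead the values $a_3=1/3\pi$ and $a_5=1/15\pi^2$ used in [3]. Then $A$ and $B$ agree with its self-energy (4.34). Equation (5.8) reproduces every term of its resistivity (4.35) except the last, where we find $139/1008\pi^2$ in place of $53/336\pi^2$. The matrix elements entering that term are cross-checked in appendix B.

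## 6. Conclusions

The electron of the Kondo problem contains a single spinon most of the time, and its remaining spinon content is a normalized probability distribution. These two facts sum the IR perturbation theory at $T=0$, and account for the accuracy of Frota's fit.

Several things remain open. We have bounded the terms of (1.3) with three or more spinons, which must carry the logarithmic tails, but we have not evaluated them. At $T>0$ we have a convergent series, but no closed form for $\rho$ and no analogue of the bound (4.2). The expansion in powers of $T$ is used only as an asymptotic one.

## Appendix A. Form factors of the spin field

The field $V$ is the soliton-creating operator ${\cal O}^1_{1/4}$ of [10], taken at the $SU(2)$ point of the sine-Gordon model. We quote its known form factors [18,10] in this limit. Define

$$\varphi(\beta)=\Gamma\Big(\frac34-\frac{i\beta}{2\pi}\Big)\Gamma\Big(-\frac14+\frac{i\beta}{2\pi}\Big),\qquad\varphi_0(\beta)=\varphi(\beta)+\varphi(-\beta),$$

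$$\zeta(\beta)=i\zeta_0\sinh\frac\beta2\;e^{J(1-i\beta/\pi)},\qquad\zeta_0=\frac{\Gamma(3/4)}\pi e^{-J(1/2)},\qquad J(u)=\int_0^\infty\frac{d\tau}\tau\frac{e^{-\tau}\sinh^2u\tau}{\sinh2\tau\cosh\tau}.$$

Take $n=2l+1$ spinons, with reversed spins at positions $k_1<\dots<k_l$. Up to a constant phase,

$$\begin{aligned}f_n={}&\frac{(2\sqrt\pi Z)^{1/2}}{(4\pi^3\zeta_0)^l}\prod_je^{\beta_j/4}\prod_{i<j}\zeta(\beta_i-\beta_j)\int\prod_{a=1}^l\frac{d\gamma_a}{2\pi}\,\prod_{a<b}\frac{(\gamma_a-\gamma_b+i\pi)\sinh(\gamma_a-\gamma_b)}{4\pi^3}\\&\times\prod_a\Big[e^{-\gamma_a/2}\,\varphi_0(\beta_{k_a}-\gamma_a)\prod_{j<k_a}\varphi(\beta_j-\gamma_a)\prod_{j>k_a}\varphi(\gamma_a-\beta_j)\Big].\end{aligned}\tag{A.1}$$

The contours run from $-\infty$ to $\infty$ inside $|{\rm Im}\,\gamma|<3\pi/2$. They pass above the points $\beta_j+i\pi/2$ and below the points $\beta_j-i\pi/2$. The cases $l=0,1$ are displayed in [10], and the higher ones follow from the free field representation of [18]. Together with (3.2), this makes (1.3) explicit.

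The normalization conjectured in eq. (3.1) of [10] reduces at this point to $Z=2^{-3/4}/(\sqrt\pi\,\zeta_0)$. The integral is

$$e^{J(1/2)}=2^{5/12}\sqrt\pi\,e^{-1/4}A_G^3/\Gamma(1/4),$$

which gives (3.4).

## Appendix B. Matrix elements of the integrals of motion

Let $\cal O$ be a product of $K$'s whose indices add up to $n$. We first show that $\langle{\cal O}\rangle_N$ is a polynomial in $X$ of degree at most $n$ and parity $(-1)^n$.

The $K$'s annihilate the vacuum, so ${\cal O}V^\dagger|0\rangle=V_n|0\rangle$, where $V_n$ is a nested commutator of the kind used in [19]. By locality, $V_n$ is a descendant of $V^\dagger$ of level $n$.

Use a cylinder coordinate $\eta$ in which $\langle V(\eta)V^\dagger(0)\rangle=(2\sinh\frac\eta2)^{-1/2}$. By the Ward identities, the ratio $\langle VV_n\rangle/\langle VV^\dagger\rangle$ is rational in $e^\eta$ and bounded at both ends of the cylinder. Its only pole is at $\eta=0$ and has order at most $n$, and its parity in $\eta$ is $(-1)^n$. It is therefore a polynomial in $\coth\frac\eta2$, of degree at most $n$ and of that parity.

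It follows that $\langle VV_n\rangle$ is a linear combination of the derivatives $\partial_\eta^{\,n-2j}\langle VV^\dagger\rangle$. At level $N$, $\partial_\eta$ acts as $-X/4$, which proves the claim.

A few levels now fix the polynomials. At $c=1$, dropping constants, the integrals of motion are [16]

$$I_3=2\sum_{n>0}L_{-n}L_n+L_0^2-\tfrac14L_0,$$

$$I_5=\sum_{n_1+n_2+n_3=0}:\!L_{n_1}L_{n_2}L_{n_3}\!:+\sum_{n>0}\big(2n^2-\tfrac54\big)L_{-n}L_n+\tfrac32\sum_{n>0,\ \rm odd}L_{-n}L_n-\tfrac58L_0^2+\tfrac{23}{192}L_0,$$

where normal ordering puts larger indices to the right. The vectors $e_N=L_{-1}^N|\frac14\rangle$ satisfy

$$\|e_N\|^2=N!^2c_N,\qquad L_ne_N=\frac{N!}{(N-n)!}\Big(N-n+\frac{n+1}4\Big)e_{N-n},\qquad L_{-2}e_0=e_2,$$

the last relation being the null vector condition. These give:

| $N$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $\langle K_3\rangle_N$ | 0 | 18 | 108 | 1638/5 |
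| $24\langle K_5\rangle_N$ | 5 | 2305 | 45405 | 288665 |

Two entries determine $\langle K_3\rangle_N$ in (5.6), and three determine $\langle K_5\rangle_N$. The remaining three entries agree with these polynomials.

The variance of $I_3$ is even in $X$ and of degree at most six. It vanishes at $X=1,5,9$, because the first three levels of the Virasoro module are one dimensional.

At the next level, $I_3e_3$ equals $-9L_{-3}e_0$ plus a multiple of $e_3$. The part of $L_{-3}e_0$ orthogonal to $e_3$ has squared norm $\frac72-\frac{16}5=\frac3{10}$, and $\|e_3\|^2=\frac{45}4$. The variance is thus $54/25$, which fixes the last formula in (5.6).

As a check, $I_3e_4$ equals $-36L_{-1}L_{-3}e_0$ plus a multiple of $e_4$. This gives the variance $2808/175$, in agreement with (5.6).

Finally, the limit $T\to0$ at fixed spin energy $p=\pi TX/2$ selects the leading coefficients, $\langle K_n\rangle_N\sim\lambda_nm_n(X/2)^n$. Hence $\lambda_3m_3=6/5$ and $\lambda_5m_5=22/21$, which is (3.9).
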